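\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\abs}[1]{|#1|}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Cay}{{\mathrm{Cay}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The largest strongly cospectral sets]{The largest sets of strongly cospectral vertices in abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\ge 6$, we prove that the maximum number of mutually strongly cospectral vertices in a cubelike graph on $2^d$ vertices is exactly $2^{\lfloor d/2\rfloor-1}$. This answers a question of \'Arnad\'ottir and Godsil. For Cayley graphs of arbitrary abelian groups of order at most $n$, we show that the maximum has order of magnitude $n^{5/7}$.
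\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be the adjacency matrix of a finite simple graph, and write
\[
A=\sum_\lambda \lambda E_\lambda,
\]
where $E_\lambda$ is the orthogonal projection onto the $\lambda$-eigenspace. Vertices $a$ and $b$, with standard basis vectors $e_a$ and $e_b$, are {\it strongly cospectral} if $E_\lambda e_a=\pm E_\lambda e_b$ for every $\lambda$. The basic theory of this equivalence relation is developed in \cite{GS}. It comes from the study of quantum walks, where it is a necessary condition for perfect state transfer \cite{G12}. A vertex has perfect state transfer to at most one other vertex \cite{K}, but it may be strongly cospectral with many, and one would like to know how many.

In a Cayley graph of a group $G$, the strong cospectrality classes are the cosets of a subgroup $G_{sc}$, the {\it strongly cospectral subgroup} \cite[\S3]{AG}. A Cayley graph of $\F_2^d$ is called a {\it cubelike graph} of dimension $d$. \'Arnad\'ottir and Godsil \cite[Corollary 8.3]{AG} proved that every cubelike graph of dimension $d\ge3$ satisfies
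\begin{equation}\label{AGbound}
\abs{G_{sc}}\le 2^{\lceil d/2\rceil-1}.
\end{equation}
They gave examples of equality for $3\le d\le6$, and asked whether \eqref{AGbound} is tight in every dimension \cite[\S11]{AG}. Their examples all have $\abs{G_{sc}}\le4$. Sin \cite{Sin} then showed, by two constructions, that $\abs{G_{sc}}$ is unbounded. To guarantee $\abs{G_{sc}}\ge 2^k$, the first uses a product of cyclic $2$-groups whose total order is at least $2^{k(k+5)/2}$, and the second uses a cubelike graph of dimension greater than $2^k$. In terms of the number $n$ of vertices, the sets obtained have size $\exp(O(\sqrt{\log n}))$ and $O(\log n)$ respectively. We know of no larger examples in the literature.

We solve the extremal problem in both settings, up to a constant factor in the first and exactly in the second. After some preparation in \S\ref{prelim}, we prove in \S\ref{abelian} that every abelian Cayley graph on $n$ vertices has
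\[
\abs{G_{sc}}<2.04\,n^{5/7},
\]
and we construct an infinite family with $\abs{G_{sc}}=(n/41)^{5/7}$ (Theorem~\ref{abelianthm}).

In \S\ref{cubelike} we prove that, over all cubelike graphs of dimension $d\ge6$,
\[
\max\abs{G_{sc}}=2^{\lfloor d/2\rfloor-1}
\]
(Theorem~\ref{cubethm}). Thus \eqref{AGbound} is tight in every even dimension $d\ge4$, and is too large by a factor of exactly $2$ in every odd dimension $d\ge7$. Some remaining questions are mentioned in \S\ref{remarks}.

From \cite{Sin} we take the ideas of building an eigenvalue out of terms that can be recovered separately, and of using quadratic forms and cyclotomic fields for this purpose. The new feature of our constructions is that almost every binary digit of an eigenvalue carries information. Our upper bounds start, as does \eqref{AGbound}, from the sum of the squares of the eigenvalues.

\section{Strong cospectrality and Fourier transforms}\label{prelim}
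All groups from now on are finite and abelian, and are written additively. We put $G[m]=\{g\in G\mid mg=0\}$. A connection set $S$ satisfies $S=-S$ and $0\notin S$. The eigenvalues of $\Cay(G,S)$ are the real numbers $\chi(S)=\sum_{g\in S}\chi(g)$, where $\chi$ runs over the characters of $G$. The trivial character is denoted by $1$.

For $f:G\to\R$ we write $\hat f(\chi)=\sum_g f(g)\chi(g)$, so that Parseval's identity reads $\sum_\chi\abs{\hat f(\chi)}^2=\abs G\sum_gf(g)^2$. If $f$ is {\it symmetric}, meaning that $f(-g)=f(g)$, then $\hat f$ is real. A {\it sign function} is a function with values in $\{\pm1\}$, and $\delta_g$ is the indicator function of $\{g\}$.

Given two functions on the same set, we say that the first {\it determines} the second if the second is constant on each level set of the first. We use the following well known criterion; see \cite{SS} or \cite[Lemma 2.1]{Sin}.

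\begin{lemma}\label{criterion}
In $\Cay(G,S)$, an element $z$ lies in $G_{sc}$ if and only if $2z=0$ and $\chi(S)$ determines $\chi(z)$, as functions of $\chi$. \qed
\end{lemma}

A {\it signed binary expansion} is a sum $\sum_{i=0}^{m-1}2^i\eps_i$ with all $\eps_i\in\{\pm1\}$. The $2^m$ such sums are the $2^m$ odd integers between $-2^m$ and $2^m$. Hence the sum, or just its residue modulo $2^{m+1}$, determines the digits $\eps_i$.

Our digits will come from quadratic forms. Let $V_s=\F_2^s\times\F_2^s$, with elements $(x,y)$ and coordinates $x_i,y_i$ for $0\le i<s$. We identify $V_s$ with its character group by means of the dot product. Define sign functions on $V_s$ by
\[
B_i=(-1)^{\sum_{j<i}x_jy_j}\quad(0\le i\le s),\qquad
P_i=(-1)^{x_i}B_i,\quad Q_i=(-1)^{y_i}B_i\quad(0\le i<s).
\]

\begin{lemma}\label{digits}
\begin{enumerate}
\item[(a)] There are functions $g_i,h_i:V_s\to\{0,\pm1\}$, for $0\le i<s$, with $\hat g_i=2^iP_i$ and $\hat h_i=2^iQ_i$. Their $2s$ supports are pairwise disjoint and do not contain $0$, and each function agrees with $B_s$ on its support.
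\item[(b)] The values of all the $P_i$ and $Q_i$ determine $(x,y)$. The values of all the $P_i$, together with $y_0,\dots,y_{s-2}$, determine $x$.
\item[(c)] If $m<i$, $y_m=1$, and $y_j=0$ for $m<j<i$, then $B_i(x,y)=P_m(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_i$ equal $B_s$ on the set where $(x_i,y_i)=(1,0)$ and $x_j=y_j=0$ for all $j>i$, and let it vanish elsewhere. Define $h_i$ likewise, with $(x_i,y_i)=(0,1)$. On these sets $B_s=B_i$, so (a) follows by applying the identity
\[
\sum_{\xi,\eta\in\F_2}(-1)^{\xi\eta+x_j\xi+y_j\eta}=2(-1)^{x_jy_j}
\]
for each $j<i$. Since $B_i$ involves only coordinates with index less than $i$, the coordinates in (b) can be found in order of increasing index. Part (c) is immediate from the definitions.
\end{proof}

\section{The exponent $5/7$ for abelian groups}\label{abelian}
We first prove the upper bound. Its proof suggests that extremal groups should resemble $(\Z/2\Z)^{4r}\times(\Z/8\Z)^r$. On this group we construct a bounded integer-valued function that does the work of a connection set, and we then convert the function into a set.

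\begin{lemma}\label{abelianupper}
If $\abs G=n$, then every Cayley graph of $G$ has $\abs{G_{sc}}^7\le144\,n^5$.
\end{lemma}
\begin{proof}
Put $H=G_{sc}$, $M=\abs H$, $M'=\abs{H\cap4G}$ and $m=M/M'$. Let $\Gamma$ be the group of characters trivial on $4G$, so that $\abs\Gamma=\abs{G/4G}=\abs{G[4]}$. Doubling maps $G[4]$ onto $G[2]\cap2G$ with kernel $G[2]$. As $H\le G[2]$, we obtain
\begin{equation}\label{orders}
\abs\Gamma\ge MM',\qquad n=\abs\Gamma\,\abs{4G}\ge MM'^2.
\end{equation}
For $\chi\in\Gamma$ the eigenvalue $\chi(S)$ is a real Gaussian integer, hence an integer. Restriction to $H$ divides $\Gamma$ into $m$ classes of size $\abs\Gamma/m$, and by Lemma~\ref{criterion} different classes share no eigenvalue. Choose from each class an eigenvalue of least absolute value. The squares of $m$ distinct integers sum to at least $m(m^2-1)/12$, so
\[
\frac{\abs\Gamma(m^2-1)}{12}\le\sum_\chi\chi(S)^2=n\abs S\le n(n-1).
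\]
Therefore $\abs\Gamma m^2\le12n^2$, and \eqref{orders} gives
\begin{equation}\label{cubic}
M^3/M'\le12n^2.
\end{equation}
Finally, $M^7=(M^3/M')^2\cdot MM'^2\le144n^5$.
\end{proof}

The third function in the next lemma is a quadratic character of a Galois ring, and its transform is found by the usual Gauss sum argument.

\begin{lemma}\label{three}
On $R=(\Z/8\Z)^r$ there are symmetric functions $\phi_1,\phi_2,\phi_3$ with values in $\{0,\pm1\}$ such that the following hold for every character $\psi$ of $R$.
\begin{enumerate}
\item[(a)] $\hat\phi_1(\psi)=\pm2^r$.
\item[(b)] If $\psi$ is trivial on $4R$, then $\hat\phi_2(\psi)=\pm2^{2r}$ and $\hat\phi_3(\psi)=0$.
\item[(c)] If $\psi$ is nontrivial on $4R$, then $\hat\phi_2(\psi)=0$ and $\hat\phi_3(\psi)=\pm8^{r/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $1-2\delta_0$ on $\Z/4\Z$ has transform $\pm2$. Its $r$-th tensor power $\phi$ is a symmetric sign function on $(\Z/4\Z)^r$ with transform $\pm2^r$. Regard $\phi$ as a function on $2R$ and extend it by zero to get $\phi_1$. Regard $\phi$ as a function on $R/4R$ and pull it back to get $\phi_2$. These have the stated transforms.

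For $\phi_3$, identify $R$ with the ring $(\Z/8\Z)[T]/(\pi)$, where $\pi$ is monic of degree $r$ and irreducible modulo $2$. Then $R/2R=\F_{2^r}$, and the units are the elements outside $2R$. Let $\Tr(z),\Nm(z)\in\Z/8\Z$ be the trace and determinant of multiplication by $z$. Modulo $2$ the map $\Tr$ is the field trace, so $\Tr(\tau)$ is odd for some $\tau\in R$. Fix a primitive $8$th root of unity $\omega$ and put $\psi_v(z)=\omega^{\Tr(vz)}$. Every nonzero $v$ is a unit times $1$, $2$ or $4$, so $\psi_v\ne1$ for $v\neq 0$. Hence each character of $R$ equals $\psi_v$ for a unique $v$, and $\psi_v$ is trivial on $4R$ if and only if $v\in2R$.

Let $\kappa$ be the Dirichlet character modulo $8$ with $\kappa(\pm1)=1$ and $\kappa(\pm3)=-1$, and put $\phi_3=\kappa\circ\Nm$. This function is symmetric and multiplicative, and its support is $R^\times$. A change of variable gives
\begin{equation}\label{gauss}
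\hat\phi_3(\psi_{wv})=\phi_3(w)\hat\phi_3(\psi_v)\qquad(w\in R^\times).
\end{equation}
The unit $w=1+4\tau$ has norm $1+4\Tr(\tau)=5$, so $\phi_3(w)=-1$. For $v\in2R$ we have $wv=v$, and so $\hat\phi_3(\psi_v)=0$. By \eqref{gauss} the remaining $\abs{R^\times}$ values of $\hat\phi_3$ agree up to sign. They are real, and by Parseval's identity their common square is $\abs R=8^r$.
\end{proof}

For the rest of this section let $r$ be odd, $s=2r$ and $G_0=V_s\times R$. Then $\abs{G_0}=2^{7r}$, and $G_0[2]=V_s\times4R$ has order $2^{5r}$.

\begin{lemma}\label{weighted}
There is a symmetric function $F:G_0\to\Z$ with $\abs F\le9$ such that $\hat F(\chi)$ determines the restriction of $\chi$ to $G_0[2]$.
\end{lemma}
\begin{proof}
Let $z_0,\dots,z_{r-1}$ be an $\F_2$-basis of $4R$, and set
\begin{align*}
F={}&\sum_{i<r}h_i\otimes\delta_{z_i}
+\Bigl(\delta_0+2\sum_{i<s}g_i\Bigr)\otimes\phi_1\\
&+\Bigl(2g_r+4\sum_{r\le i<s}h_i\Bigr)\otimes\phi_2
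+\Bigl(\delta_0+2\sum_{i<s}h_i\Bigr)\otimes\phi_3 .
\end{align*}
The four terms are symmetric. By Lemma~\ref{digits}(a) their absolute values are at most $1$, $2$, $4$ and $2$.

Write $\chi=(u,\psi)$, where $u\in V_s$ and $\psi$ is a character of $R$, and evaluate all $P_i$ and $Q_i$ at $u$. By Lemma~\ref{digits}(b), it is enough to recover all the signs $P_i$, $Q_i$ and $\psi(z_i)$ from $\hat F(\chi)$. Let $\eps_j$ be the sign of $\hat\phi_j(\psi)$ when this is nonzero. The first two terms of $F$ contribute
\[
D=\sum_{i<r}2^iQ_i\psi(z_i)+2^r\eps_1+\sum_{i<s}2^{r+1+i}\eps_1P_i
\]
to $\hat F(\chi)$. This is a signed binary expansion with digits in positions $0,\dots,3r$. Its digits determine every $P_i$, as well as $Q_i\psi(z_i)$ for $i<r$.

If $\psi$ is trivial on $4R$, then
\[
\hat F(\chi)=D+2^{3r+1}\eps_2P_r+\sum_{r\le i<s}2^{2r+2+i}\eps_2Q_i
\]
is a signed binary expansion with digits in positions $0,\dots,4r+1$. All $\psi(z_i)$ equal $1$, so the digits of $D$ give every $P_i$, and $Q_i$ for $i<r$. The next digit gives $\eps_2$, and the others give the remaining $Q_i$.

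If $\psi$ is nontrivial on $4R$, then
\[
\hat F(\chi)=D+8^{r/2}\Bigl(\eps_3+\sum_{i<s}2^{i+1}\eps_3Q_i\Bigr).
\]
Since $r$ is odd, $8^{r/2}$ is irrational, so we recover both $D$ and the odd integer in parentheses. The latter gives every $Q_i$, and then $D$ gives every $P_i$ and $\psi(z_i)$.

Finally, $\hat F(\chi)$ is rational in the first case and irrational in the second, so it also tells us which case applies.
\end{proof}

\begin{lemma}\label{unweighted}
The group $G=G_0\times\Z/41\Z$ has a connected Cayley graph with $G_{sc}=G[2]$.
\end{lemma}
\begin{proof}
Let $T_j=\{g\in G_0\mid F(g)+9\ge j\}$ for $1\le j\le18$, and let $T_{19}=G_0$ and $T_{20}=\{0\}$. Each $T_j$ equals $-T_j$, so
\[
S=\bigcup_{j=1}^{20}T_j\times\{j,-j\}
\]
is a connection set. It generates $G$ because it contains $G_0\times\{19\}$.

For a character $\chi$ of $G_0$ put $\Psi(\chi)=\sum_j\chi(T_j)$. If $\chi\ne1$, then $\Psi(\chi)=\hat F(\chi)+1$, and also $\Psi(\chi)<\Psi(1)$ because $\chi(T_{19})=0$. By Lemma~\ref{weighted}, $\Psi(\chi)$ determines the restriction of $\chi$ to $G_0[2]=G[2]$.

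Let $\zeta$ be a primitive $41$st root of unity. The character of $G$ indexed by $\chi$ and $c\in\Z/41\Z$ has eigenvalue
\[
\lambda=\sum_{j=1}^{20}\chi(T_j)(\zeta^{cj}+\zeta^{-cj}).
\]
The coefficients $\chi(T_j)$ lie in $K=\Q(\sqrt2)$. The cyclotomic fields of orders $8$ and $41$ are linearly disjoint, so $\zeta,\dots,\zeta^{40}$ is a $K$-basis of $K(\zeta)$. Each basis element has trace $-1$ over $K$, and a linear combination of them lies in $K$ only if all its coefficients are equal.

If $c=0$, then $\lambda=2\Psi(\chi)\in K$. If $c\ne0$, then $\lambda\notin K$, since $\chi(T_{19})\ne1=\chi(T_{20})$, and the trace of $\lambda$ over $K$ is $-2\Psi(\chi)$. Thus $\lambda$ determines $\Psi(\chi)$, and Lemma~\ref{criterion} completes the proof.
\end{proof}

\begin{theorem}\label{abelianthm}
Every Cayley graph of an abelian group of order $n$ has $\abs{G_{sc}}<2.04\,n^{5/7}$. For each odd $r\ge1$, the group
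\[
(\Z/2\Z)^{4r}\times(\Z/8\Z)^r\times\Z/41\Z,
\]
of order $n=41\cdot2^{7r}$, has a connected Cayley graph with $\abs{G_{sc}}=2^{5r}=(n/41)^{5/7}$. Hence the maximum of $\abs{G_{sc}}$ over abelian Cayley graphs with at most $n$ vertices is $\Theta(n^{5/7})$.
\end{theorem}
\begin{proof}
The first two statements follow from Lemmas~\ref{abelianupper} and~\ref{unweighted}, as $144<2.04^7$. The third holds because successive orders in the family have the constant ratio $2^{14}$.
\end{proof}

\section{The exact maximum for cubelike graphs}\label{cubelike}
In this section we construct cubelike graphs of dimension $2k+2$ with $\abs{G_{sc}}\ge2^k$. We then show that, for $k\ge3$, dimension $2k+1$ does not suffice.

\subsection{Outline of the construction}
There is now no room for an auxiliary factor such as $\Z/41\Z$, so we must produce a sign function $f$ directly. Its domain will be $V_s\times\F_2^{2t}$, with $k=s+t-1$. Using a spread of $\F_2^{2t}$, we arrange that $\hat f(u,v)$ is independent of $v$ modulo $2^{k+2}$. The lower digits of this residue will be the $P_i(u)$. The upper digits will list coordinates of $y$, up to a sign, and we shall list them in an order that allows the sign to be found from Lemma~\ref{digits}(c).

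\subsection{Bent functions and spreads}
A sign function $\beta$ on $V_s$ is {\it bent} if $\hat\beta$ takes only the values $\pm2^s$. In that case $\beta^*=2^{-s}\hat\beta$ is a sign function whose transform is $2^s\beta$. Translates of bent functions are bent. For any sign function $\eta$ on $\F_2^s$, the function $\eta(y)B_s(x,y)$ is bent, as one sees by summing over $x$ first. These are bent functions of Maiorana--McFarland type \cite{McF}.

The use of spreads to control Fourier transforms goes back to Dillon \cite{D}, and assembling smaller bent functions into a larger function is a familiar device in that subject \cite{CM}. The function assembled below is far from bent in our applications.

\begin{lemma}\label{spread}
Let $s,t\ge1$ and $q=2^t$. Let $\Sigma=\beta_1+\dots+\beta_q$ be a sum of $q$ bent functions on $V_s$, and suppose that $\Sigma$ is constant modulo $4$. Then $V_s\times\F_2^{2t}$ has a Cayley graph in which the eigenvalue of the character $(u,v)$ determines $P_0(u),\dots,P_{s-1}(u)$ and the residue of $\Sigma(u)$ modulo $2q$.
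\end{lemma}
\begin{proof}
Identify $\F_2^{2t}$ with $\F_q^2$, and let $L_0,\dots,L_q$ be its one-dimensional $\F_q$-subspaces. Each nonzero vector lies in exactly one $L_j$. Suppose that a nontrivial character $v$ is trivial on $N$ of the $L_j$. Counting the nonzero vectors in its kernel gives $q^2/2-1=(q+1)(q/2-1)+Nq/2$, so $N=1$. For the trivial character $N=q+1$. Thus $N$ is always odd.

Define functions on $V_s$ by
\[
f_*=-B_s+2\sum_{i<s}g_i,\qquad f_0=-B_s,\qquad f_j=-\beta_j^*\quad(1\le j\le q).
\]
All are sign functions; for $f_*$ this follows from Lemma~\ref{digits}(a). Define a sign function $f$ on $G=V_s\times\F_2^{2t}$ by $f(w,0)=f_*(w)$ and $f(w,z)=f_j(w)$ for $z\in L_j\setminus\{0\}$. Then
\[
\hat f(u,v)=\hat f_*(u)-\sum_{j=0}^q\hat f_j(u)+q\sum_{j:\ v|_{L_j}=1}\hat f_j(u).
\]
The last sum has an odd number of terms, each equal to $\pm2^s$. Hence
\begin{equation}\label{congruence}
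\hat f(u,v)\equiv2\sum_{i<s}2^iP_i(u)+2^s\Sigma(u)+2^sq\pmod{2^{s+1}q}.
\end{equation}

Let $S=\{g\in G\mid f(g)\ne f(0)\}$. For every character $\chi$, including the trivial one, $\hat f(\chi)\equiv-2f(0)\chi(S)\pmod{\abs G}$. As $2^{s+1}q$ divides $\abs G$, \eqref{congruence} shows that the eigenvalue determines
\[
\sum_{i<s}2^iP_i(u)+2^{s-1}\Sigma(u)\pmod{2^sq}.
\]
Modulo $2^{s+1}$ the second term is constant, so we can read off the digits $P_i(u)$. Subtracting the first term leaves $\Sigma(u)$ modulo $2q$.
\end{proof}

For $0\le l\le i\le s$, let $\theta_{l,i}(y)$ be the integer satisfying
\[
\theta_{l,i}(y)\equiv\sum_{j=l}^{i-1}2^{i-1-j}y_j\pmod{2^{i-l}},\qquad
-2^{i-l-1}<\theta_{l,i}(y)\le2^{i-l-1},
\]
where the $y_j$ are read as $0$ or $1$. Note that larger indices correspond to smaller powers of $2$.

\begin{lemma}\label{reverse}
The values of $P_0,\dots,P_{s-1}$ and the residue of $\theta_{l,i}B_i$ modulo $2^{i-l}$ together determine $y_l,\dots,y_{i-1}$ and the integer $\theta_{l,i}B_i$.
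\end{lemma}
\begin{proof}
If the residue is zero, then $y_l=\dots=y_{i-1}=0$ and $\theta_{l,i}=0$. Otherwise let $m$ be the largest index with $l\le m<i$ and $y_m=1$. The exact power of $2$ dividing the residue is $2^{i-1-m}$, whatever the sign $B_i$ may be, so the residue determines $m$. Lemma~\ref{digits}(c) gives $B_i=P_m$. We therefore know $\theta_{l,i}$ modulo $2^{i-l}$, and the rest follows.
\end{proof}

\begin{lemma}\label{construction}
For every $k\ge2$ there is a cubelike graph of dimension $2k+2$ with $\abs{G_{sc}}\ge2^k$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{spread} with $s+t=k+1$. By Lemma~\ref{criterion}, it suffices to choose $\Sigma$ so that the $P_i$ and the residue of $\Sigma$ modulo $2q$ determine $k$ fixed coordinates of $u=(x,y)$. Observe that if $N$ is even, then any function whose values are even integers in $[-N,N]$ is a sum of $N$ sign functions.

Suppose that $k=2s$. Take $t=s+1$ and
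\[
\Sigma=4\theta_{0,s}(y)B_s.
\]
Since $\abs{4\theta_{0,s}}\le2^{s+1}=q$, this is a sum of $q$ bent functions of the form $\eta(y)B_s$. It is divisible by $4$, and its residue modulo $2q$ gives $\theta_{0,s}B_s$ modulo $2^s$. Lemma~\ref{reverse} yields $y$, and Lemma~\ref{digits}(b) yields $x$. These are $2s$ coordinates.

Suppose that $k=2s-1$, so that $s\ge2$. Take $t=s$ and
\[
\Sigma=4\theta_{1,s-1}(y)B_{s-1}+2^{s-1}(-1)^{y_0}P_{s-1}.
\]
Let $\eta$ and $\eta'$ be any sign functions of $y_0,\dots,y_{s-2}$. The function equal to $\eta B_{s-1}$ when $y_{s-1}=0$, and to $\eta'P_{s-1}$ when $y_{s-1}=1$, is $B_s$ times a sign function of $y$, so it is bent. Adding to it its translate under $y_{s-1}\mapsto y_{s-1}+1$, we see that $\eta B_{s-1}+\eta'P_{s-1}$ is a sum of two bent functions. Each of $4\theta_{1,s-1}$ and $2^{s-1}(-1)^{y_0}$ is a sum of $2^{s-1}=q/2$ sign functions of $y_0,\dots,y_{s-2}$. Hence $\Sigma$ is a sum of $q$ bent functions.

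We have $\Sigma\equiv4\theta_{1,s-1}B_{s-1}+2^{s-1}\pmod{2^s}$. Thus $\Sigma$ is constant modulo $4$, and its residue gives $\theta_{1,s-1}B_{s-1}$ modulo $2^{s-2}$. Lemma~\ref{reverse} yields $y_1,\dots,y_{s-2}$ and the first term of $\Sigma$. The second term is then known modulo $2q=2^{s+1}$, which gives $(-1)^{y_0}P_{s-1}$ and hence $y_0$. Finally Lemma~\ref{digits}(b) yields $x$. These are $2s-1$ coordinates.
\end{proof}

\subsection{An obstruction in odd dimension}\label{odd}
In this subsection and the next, suppose that $\Cay(G,S)$ is a cubelike graph of odd dimension for which equality holds in \eqref{AGbound}. Put $H=G_{sc}$ and $M=\abs H$, so that $\abs G=2M^2$. We shall show that $M\le4$. Group the characters of $G$ by their restrictions to $H$. The eigenvalues in a typical class have mean close to zero, so the class needs both a positive and a negative eigenvalue of its own. This makes the sum of the squares too large.

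Let $f$ be the sign function that is $-1$ on $S$ and $1$ at the other nonzero elements, with $f(0)=\pm1$ to be chosen later. Put $W=\hat f/4$. If $n_\chi$ is the number of $g\in S$ with $\chi(g)=-1$, then $\chi(S)=\abs S-2n_\chi$, and
\begin{equation}\label{W}
W(\chi)=n_\chi-\frac{\abs S}2+\frac{f(0)-1}4\qquad(\chi\ne1).
\end{equation}
For a character $u$ of $H$, let $\E_u$ denote the average over the $2M$ characters of $G$ extending $u$. Let $A_u$ be the set of values of $W$ on the {\it nontrivial} characters extending $u$. By Lemma~\ref{criterion} and \eqref{W}, the sets $A_u$ are pairwise disjoint. Orthogonality of characters gives
\[
\mu_u:=\E_uW=\frac14\sum_{h\in H}f(h)u(h).
\]
By Parseval's identity on $G$ and on $H$,
\begin{equation}\label{moments}
\sum_u\E_uW^2=\frac{M^3}8,\qquad\sum_u\mu_u^2=\frac{M^2}{16}.
\end{equation}

\begin{lemma}\label{gap}
Let $a\le b$, and suppose that the open interval $(a,b)$ is disjoint from $A_u$. Then
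\[
\E_uW^2-(a+b)\mu_u+ab\ \ge\
\begin{cases}0&\text{if }u\ne1,\\ -(b-a)^2/(8M)&\text{if }u=1.\end{cases}
\]
\end{lemma}
\begin{proof}
The left side is the average of $(W-a)(W-b)$ over $2M$ characters. This product is nonnegative at the nontrivial ones, and is always at least $-(b-a)^2/4$.
\end{proof}

Below we write $x_+=\max(x,0)$.

\begin{lemma}\label{large}
We have $M<16$.
\end{lemma}
\begin{proof}
By \eqref{W} we can choose $f(0)$ so that all $A_u$ lie in $\frac12+\Z$. Put $L=8M/9$. For each $u$, let $-\alpha_u$ be the largest negative element of $A_u\cup\{-L\}$, and let $\gamma_u$ be the smallest positive element of $A_u\cup\{L\}$. For $u\ne1$, Lemma~\ref{gap} gives
\[
\E_uW^2+4\mu_u^2\ge\alpha_u\gamma_u+(\gamma_u-\alpha_u)\mu_u+4\mu_u^2
\ge\alpha_u\gamma_u-\tfrac1{16}(\alpha_u-\gamma_u)^2.
\]
For $u=1$ the same bound holds with a loss of at most $L^2/(2M)$. We combine this with the identity
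\[
\alpha\gamma-\tfrac1{16}(\alpha-\gamma)^2
=\tfrac59L^2-\tfrac58(L-\alpha)^2-\tfrac58(L-\gamma)^2
+\bigl(\tfrac34(\alpha+\gamma)-\tfrac56L\bigr)^2.
\]
Those $\alpha_u$ that are less than $L$ are distinct members of $\{\frac12,\frac32,\dots\}$. Since $(L-x)_+^2$ is a convex function of $x$,
\[
\sum_u(L-\alpha_u)^2\le\sum_{j\ge0}(L-j-\tfrac12)_+^2\le\int_0^\infty(L-x)_+^2\,dx=\frac{L^3}3,
\]
and likewise for the $\gamma_u$. Summing over $u$ and using \eqref{moments}, we find
\[
\frac{M^3}8+\frac{M^2}4\ge\frac59ML^2-\frac5{12}L^3-\frac{L^2}{2M}
=\frac{320}{2187}M^3-\frac{32}{81}M.
\]
This is false for $M\ge16$, because then
\[
\frac18+\frac1{4M}+\frac{32}{81M^2}<0.143<\frac{320}{2187}.\qedhere
\]
\end{proof}

\subsection{Dimension seven}
To exclude $M=8$ we must also use the parities of the $n_\chi$ and the exact values of the $\mu_u$. For a quadruple $\mathbf m=(m_1,\dots,m_4)$ of integers and a coset $\Lambda=c+2\Z$, with $c\in\R$, define
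\[
J(\mathbf m,\Lambda)=\iint_{a<b}\bigl(\abs{\{i\mid a<m_i<b\}}-\abs{\Lambda\cap(a,b)}\bigr)_+\,da\,db.
\]
The integrand vanishes when $b-a>8$.

\begin{lemma}\label{areas}
For every $\Lambda$, the value $J(\mathbf m,\Lambda)$ is at least $40$, $28$, $34$ or $30$ when $\mathbf m$ is, respectively,
\[
(0,0,0,0),\quad(0,0,0,2),\quad(0,0,1,1)\quad\text{or}\quad(-1,0,0,1).
\]
The same bounds hold if $\mathbf m$ is reordered, negated, or translated by an integer.
\end{lemma}
\begin{proof}
The last sentence follows from the first, since $\Lambda$ is arbitrary. Let $\Delta$ be an integer-valued step function that rises by $1$ at each $m_i$ and falls by $1$ at each point of $\Lambda$, with coincident jumps added together. Almost everywhere, the integrand is the number of integers $\ell$ with $\Delta(a)<\ell\le\Delta(b)$. Hence $J$ is the sum of the products of lengths $\abs I\,\abs{I'}$, where $\ell$ is an integer, $I$ is a maximal interval on which $\Delta<\ell$, and $I'$ is a maximal interval to the right of $I$ on which $\Delta\ge\ell$.

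Such an $I$ runs from a point of $\Lambda$ to some $m_i$, and such an $I'$ runs from some $m_j$ to a point of $\Lambda$. As $c$ varies strictly between consecutive integers, the order of the jumps is fixed, and each product has the form $(c_1-c)(c+c_2)$ with $c_1,c_2$ constant. So $J$ is concave in $c$ on this range. It is also continuous in $c$, so its minimum occurs at $c=0$ or $c=1$. For these values, the products are as follows, in order of increasing $\ell$.
\[
\begin{array}{c|l|l}
\mathbf m&c=0&c=1\\ \hline
(0,0,0,0)&2\cdot6+4\cdot4+6\cdot2=40&1\cdot7+3\cdot5+5\cdot3+7\cdot1=44\\
(0,0,0,2)&2\cdot6+4\cdot4=28&1\cdot7+3\cdot5+(5\cdot1+5\cdot1+1\cdot1)=33\\
(0,0,1,1)&2\cdot6+5\cdot3+7\cdot1=34&1\cdot7+3\cdot5+6\cdot2=34\\
(-1,0,0,1)&1\cdot7+4\cdot4+7\cdot1=30&3\cdot5+5\cdot3=30
\end{array}
\]
The stated bounds are the minima of the rows.
\end{proof}

The next proof uses the sum of the elements of $S$, whose role in cubelike graphs was found in \cite{BGS}; see also \cite[\S4.1]{Sin}.

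\begin{lemma}\label{seven}
We have $M\ne8$.
\end{lemma}
\begin{proof}
Suppose that $M=8$. By \eqref{moments}, the variances $\nu_u=\E_uW^2-\mu_u^2$ sum to $60$, and $\sum_u\mu_u^2=4$.

Choose $f(0)$ so that $\prod_{h\in H}f(h)=1$. Then each function $fu$ on $H$ takes the value $-1$ an even number of times, so every $\mu_u$ is an integer. Thus the nonzero means are either a single $\pm2$ or four numbers $\pm1$. In the second case, Fourier inversion gives $2f(h)=\sum_u\mu_uu(h)$ for $h\in H$. Four signs with sum $\pm2$ have product $-1$. It follows that the four nonzero means have product $-1$, and that the four corresponding characters have product $1$.

Let $\sigma=\sum_{g\in S}g$. Since $\chi(\sigma)=(-1)^{n_\chi}$, Lemma~\ref{criterion} shows that $\sigma\in H$. Let $z=\sigma$ if $\sigma\ne0$, and otherwise let $z$ be any nonzero element of $H$. Divide the characters $u$ of $H$ into two sets of four according to the value of $u(z)$. By \eqref{W}, within either set all the $A_u$ lie in one coset $\Lambda$ of $2\Z$. If there are four nonzero means, then each set contains an even number of the corresponding characters. So, up to order, negation and translation, the two quadruples of means are either $(0,0,0,0)$ and $(0,0,0,2)$, or $(0,0,1,1)$ and $(-1,0,0,1)$.

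Let $\rho_u$ be the area of the set of pairs $a,b$ for which $a<\mu_u<b\le a+8$ and $(a,b)\cap A_u=\emptyset$. Within either set of four characters, at most $\abs{\Lambda\cap(a,b)}$ of the $A_u$ meet $(a,b)$, because the $A_u$ are disjoint. Integrating, we see that the four areas $\rho_u$ sum to at least $J(\mathbf m,\Lambda)$, where $\mathbf m$ is the quadruple of means. By Lemma~\ref{areas},
\[
\sum_u\rho_u\ge\min(40+28,\ 34+30)=64.
\]

For a given $u$, let $\alpha,\gamma\in[0,8]$ be the largest numbers for which $(\mu_u-\alpha,\mu_u]$ and $[\mu_u,\mu_u+\gamma)$ are disjoint from $A_u$. Then $\rho_u\le\min(\alpha\gamma,32)$. Apply Lemma~\ref{gap} to $(\mu_u-\alpha,\mu_u+\gamma)$. For $u\ne1$ it gives $\nu_u\ge\alpha\gamma\ge\rho_u$. For $u=1$ it gives
\[
\nu_1\ge\alpha\gamma-(\alpha+\gamma)^2/64>\rho_1-4.
\]
Here the strict inequality is clear if $\alpha+\gamma<16$, while if $\alpha=\gamma=8$ the middle term is $60$ and $\rho_1\le32$. Hence $\sum_u\nu_u>64-4=60$, a contradiction.
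\end{proof}

\subsection{The maximum}
The construction and the obstructions now meet.

\begin{theorem}\label{cubethm}
Let $d\ge6$. The maximum size of a set of mutually strongly cospectral vertices in a cubelike graph on $2^d$ vertices is $2^{\lfloor d/2\rfloor-1}$, and it is attained by a connected graph.
\end{theorem}
\begin{proof}
For even $d$ the upper bound is \eqref{AGbound}. For odd $d\ge7$, Lemmas~\ref{large} and~\ref{seven} exclude equality in \eqref{AGbound}. Since $\abs{G_{sc}}$ is a power of $2$, it is then at most $2^{(d-3)/2}$.

For even $d$ the bound is attained by Lemma~\ref{construction}. For odd $d$, take the connection set for dimension $d-1$ and place it in a hyperplane of $\F_2^d$. The eigenvalue of a character is then that of its restriction to the hyperplane, so $G_{sc}$ does not decrease, by Lemma~\ref{criterion}.

If the graph obtained is disconnected, pass to its complement, which is connected. There the trivial character has a simple eigenvalue, and each other character $\chi$ has eigenvalue $-1-\chi(S)$. Again $G_{sc}$ does not decrease.
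\end{proof}

\section{Concluding remarks}\label{remarks}
Together with the examples in \cite{AG}, Theorem~\ref{cubethm} shows that for $d\ge3$ the bound \eqref{AGbound} is attained precisely when $d$ is even or $d\in\{3,5\}$. In particular, the smallest cubelike graph with eight mutually strongly cospectral vertices has $256$ vertices.

Elements of order $8$ are essential for the exponent in Theorem~\ref{abelianthm}. If $G$ has none, then $G[2]\cap4G=0$, and \eqref{cubic} gives $\abs{G_{sc}}^3\le12n^2$. We have not tried to optimize the constants in that theorem. Our upper bounds use the integrality of many eigenvalues, and we do not know the correct order of magnitude for Cayley graphs of arbitrary groups or for vertex-transitive graphs.

Sin \cite[\S5]{Sin} also asks whether a Cayley graph can have arbitrarily many vertices with pretty good state transfer between each pair. Chan and Sin \cite{CS} have found such sets in cartesian products of paths. The results above concern strong cospectrality only, and do not address that question.

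\begin{thebibliography}{99}
\bibitem{AG} A. S. \'Arnad\'ottir and C. Godsil, {\it Strongly cospectral vertices in normal Cayley graphs}, Discrete Math. {\bf 346} (2023), 113341; arXiv:2109.07568.
\bibitem{BGS} A. Bernasconi, C. Godsil and S. Severini, {\it Quantum networks on cubelike graphs}, Phys. Rev. A {\bf 78} (2008), 052320.
\bibitem{CM} C. Carlet and S. Mesnager, {\it Four decades of research on bent functions}, Des. Codes Cryptogr. {\bf 78} (2016), 5--50.
\bibitem{CS} A. Chan and P. Sin, {\it Pretty good state transfer among large sets of vertices}, arXiv:2305.14276.
\bibitem{D} J. F. Dillon, {\it Elementary Hadamard difference sets}, Ph.D. thesis, University of Maryland, 1974.
\bibitem{G12} C. Godsil, {\it State transfer on graphs}, Discrete Math. {\bf 312} (2012), 129--147.
\bibitem{GS} C. Godsil and J. Smith, {\it Strongly cospectral vertices}, Australas. J. Combin. {\bf 88} (2024), 1--21.
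\bibitem{K} A. Kay, {\it Basics of perfect communication through quantum networks}, Phys. Rev. A {\bf 84} (2011), 022337.
\bibitem{McF} R. L. McFarland, {\it A family of difference sets in non-cyclic groups}, J. Combin. Theory Ser. A {\bf 15} (1973), 1--10.
\bibitem{Sin} P. Sin, {\it Large sets of strongly cospectral vertices in Cayley graphs}, arXiv:2207.05211.
\bibitem{SS} P. Sin and J. Sorci, {\it Continuous-time quantum walks on Cayley graphs of extraspecial groups}, Algebr. Comb. {\bf 5} (2022), 699--714.
\end{thebibliography}

\end{document}
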